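\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\qed}{\nopagebreak{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Fi}{{\cal F}}
\newcommand{\Gi}{{\cal G}}
\newcommand{\Hi}{{\cal H}}
\newcommand{\Ki}{{\cal K}}
\newcommand{\Wi}{{\cal W}}
\newcommand{\Xc}{{\cal X}}
\newcommand{\eps}{\epsilon}
\newcommand{\Zev}{\Z^2_{\rm even}}

\begin{document}

\title{A Short Proof of the Brownian Web Limit of Supercritical Oriented Percolation in Dimension $1+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
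\maketitle

\begin{abstract}
We give a short proof of the theorem of Sarkar and Sun~\cite{SS13} that the rightmost infinite open paths of supercritical oriented percolation in dimension $1+1$, centered and diffusively rescaled, converge to the Brownian web. It rests on two observations. Resampling the configuration to the right of one right edge traps a second right edge between two processes with the same scaling limit, which gives coalescing Brownian motions. Rotating the lattice by $180^\circ$ turns the upper bound in this comparison into the sharp density bound that excludes extra paths. No exploration clusters, rates of approximation or correlation inequalities are needed.
\end{abstract}

\section{Introduction}

\subsection{Model and Description of Main Result}

Consider the lattice $\Zev:=\{(x,n)\in\Z^2: x+n\mbox{ is even}\}$, in which each vertex $(x,n)$ sends one oriented edge to $(x-1,n+1)$ and one to $(x+1,n+1)$. Every edge is open with probability $p$, independently of the others. We refer to $n$ as the time, or the {\em level}. An {\em open path} is a function $\pi$ on an interval of integers such that consecutive points $(\pi(n),n)$ are joined by open edges. We write $z\to w$ if an open path leads from $z$ to $w$, and use the same notation for sets of vertices.

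Let $\Ki$ be the set of {\em percolation points}, that is, of vertices at which an infinite open path starts. Put $o:=(0,0)$ and $\theta:=\P(o\in\Ki)$. Throughout, $p\in(p_c,1)$ is fixed, where $p_c$ is the critical value, so that $\theta>0$. Among the infinite open paths from $z\in\Ki$ there is a rightmost one, $\gamma_z$. The object of study is
$$
\Gamma:=\{\gamma_z: z\in\Ki\}.
$$

Wu and Zhang~\cite{WZ08} showed that any two paths of $\Gamma$ eventually merge, and asked whether $\Gamma$ rescales to the Brownian web. Sarkar and Sun~\cite{SS13} proved that it does. Our purpose is to give a simpler proof of their theorem.

The proof works with {\em right edges}, which record the rightmost point that a half-line reaches on each level. A right edge is determined by the past, and it does not depend on the configuration to its right. That part of the configuration can therefore be replaced by an independent copy. This yields a two-sided bound on the gap between two right edges started on the same level (Lemma~\ref{L:couple}), valid before, during and after their coalescence. Different starting times are handled only after passing to the limit. Finally, a path of $\Gamma$ that ends in a given interval separates two backward edges started near the ends of that interval, and these are right edges of the rotated configuration (Lemma~\ref{L:dual}). So the same bound controls the density of $\Gamma$.

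\subsection{Brownian Web: Characterization}

We use the setting of Fontes, Isopi, Newman and Ravishankar~\cite{FINR04}; see also the survey~\cite{SSS17}. A {\em path} $\pi$ consists of a starting time $\sigma_\pi\in[-\infty,\infty]$ and a continuous function from $[\sigma_\pi,\infty]\cap\R$ to $[-\infty,\infty]$. The set $\Pi$ of all paths carries the metric
$$
d(\pi,\pi'):=|\tanh\sigma_\pi-\tanh\sigma_{\pi'}|\ \vee\sup_{t\geq\sigma_\pi\wedge\sigma_{\pi'}}\frac{|\tanh\pi(t\vee\sigma_\pi)-\tanh\pi'(t\vee\sigma_{\pi'})|}{1+|t|}.
$$
For real-valued paths, convergence in $\Pi$ means that the starting times converge and the paths converge locally uniformly. Let $\Hi$ be the space of compact subsets of $\Pi$ with the Hausdorff metric. The Brownian web, which goes back to Arratia~\cite{A79} and T\'oth and Werner~\cite{TW98}, is described by \cite[Theorem 2.1]{FINR04} as follows.

\begin{theorem}\label{T:web}{\bf [The Brownian web]}
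Up to equality in law, there is exactly one random element $\Wi$ of $\Hi$ with these properties. For each fixed $z\in\R^2$, a.s.\ exactly one path of $\Wi$ starts at $z$. The paths from finitely many fixed points are coalescing Brownian motions. The paths from any fixed countable dense subset of $\R^2$ are a.s.\ dense in $\Wi$.
\end{theorem}

Since $\Wi$ is compact, the first property shows that the law of finitely many coalescing Brownian motions depends continuously on their starting points.

\subsection{Formulation of Main Result}

Functions of integer time are always extended by linear interpolation. The paths of $\Gamma$ are then $1$-Lipschitz, so the closure $\overline\Gamma$ of $\Gamma$ in $\Pi$ belongs to $\Hi$. For constants $\alpha,\sigma>0$ and for $\eps>0$, set
$$
S_\eps(x,t):=\Big(\frac{\sqrt\eps}{\sigma}(x-\alpha t),\ \eps t\Big).
$$
Acting on graphs, and leaving infinite values unchanged, $S_\eps$ defines a homeomorphism of $\Pi$. The following is \cite[Theorem 1.2]{SS13}.

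\begin{theorem}\label{T:main}{\bf [Convergence to the Brownian web]}
For every $p\in(p_c,1)$ there are $\alpha,\sigma>0$ such that $S_\eps\overline\Gamma$ converges in distribution in $\Hi$ to $\Wi$ as $\eps\downarrow0$.
\end{theorem}

\subsection{Brownian Web: Convergence Criteria}

Two paths {\em cross} if each is strictly to the left of the other at some time. For $K\in\Hi$ and real $s<t$, let
$$
\xi_K(s,t):=\{\pi(t):\pi\in K,\ \sigma_\pi\leq s\}.
$$
We use the general criterion of Newman, Ravishankar and Sun \cite[Theorem 1.4]{NRS05}. For non-crossing paths its two other hypotheses, tightness and $(B_1')$, are redundant, and it takes the form below. See \cite[Prop.~B.2]{FINR04} for tightness and \cite[Theorem 1.3]{SS12} for this formulation.

\begin{theorem}\label{T:crit}{\bf [Convergence criteria]}
Let $\Xc_n$ be random elements of $\Hi$, each a.s.\ containing no two paths that cross. Then $\Xc_n$ converges in distribution to $\Wi$ provided that the following two conditions hold.
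\begin{itemize}
\item[\rm (I)] One can choose $\pi_n^z\in\Xc_n$ for $z\in\R^2$ so that, for all $z_1,\ldots,z_k$, the vector $(\pi_n^{z_1},\ldots,\pi_n^{z_k})$ converges in distribution to coalescing Brownian motions from $z_1,\ldots,z_k$.
\item[\rm (E)] Every subsequential weak limit $\Xc$ of $(\Xc_n)$ satisfies
$$
\E\,|\xi_\Xc(s,t)\cap(a,b)|\leq\frac{b-a}{\sqrt{\pi(t-s)}}\qquad\mbox{for all } s<t \mbox{ and } a<b.
$$
\end{itemize}
\end{theorem}

\subsection{Discussion and Outline}

The proof in \cite{SS13} attaches an exploration cluster to each path and analyzes how two clusters interact when they meet. It needs separate cases for clusters born at different times, polynomial bounds on the approximation error, and the convergence of coalescence times. Extra paths are then excluded by the FKG inequality. The companion note \cite{SS12} keeps this analysis and verifies (E) instead, using Reimer's inequality and an asymptotic Markov property of the whole system. Here Lemmas~\ref{L:couple} and~\ref{L:dual}, together with a squeezing argument in the limit, replace these steps. The only facts about percolation that we quote are two classical results from Durrett's survey~\cite{D84}, stated in (\ref{Durrett}). We use no percolation result from \cite{SS13} or \cite{SS12}.

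Several ideas are borrowed. Approximating a rightmost path by a right edge, and comparing with an independent configuration, both come from \cite{SS13}. Proposition~\ref{P:one} is \cite[Prop.~2.2]{SS13}, and its proof is Kuczek's break point argument~\cite{K89}, which we include in full. Restarting paths at an intermediate time and squeezing them appears in \cite{SS12}, and Schertzer and Sun~\cite{ScS18} also treat a common starting time first. Backward open paths and doubly infinite open paths were used by Wu and Zhang~\cite{WZ08} to study the tree formed by $\Gamma$. Bounding a density by the probability that two dual paths stay apart is standard for the Brownian web itself; see \cite[Section 2.4]{SSS17}. Our contribution is the two-sided comparison of Lemma~\ref{L:couple} and its combination with the rotation symmetry in Lemma~\ref{L:dual}.

Section~\ref{S:edge} introduces right edges and treats a single path. Section~\ref{S:I} verifies (I). Section~\ref{S:E} verifies (E) and completes the proof of Theorem~\ref{T:main}.

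\section{Right Edges}\label{S:edge}

\subsection{Definition and basic properties}

Planarity enters through the following fact.

\begin{lemma}\label{L:minmax}
If $\pi$ and $\pi'$ are open paths on the same time interval, then so are $\pi\vee\pi'$ and $\pi\wedge\pi'$.
\end{lemma}
{\bf Proof.} At integer times $\pi-\pi'$ is even, and it changes by at most $2$ in one step. It therefore cannot jump over $0$, and every step of $\pi\vee\pi'$ or $\pi\wedge\pi'$ is a step of $\pi$ or of $\pi'$. \qed

For $z=(x,i)\in\Zev$, let $L_z$ be the set of vertices in $(-\infty,x]\times\{i\}$. By ergodicity of the horizontal shift, a.s.\ every $L_z$ meets $\Ki$. The {\em right edge} from $z$ is
$$
r_z(n):=\max\{y: L_z\to(y,n)\},\qquad n\geq i.
$$
It depends only on the edges between levels $i$ and $n$, and $r_z(n+1)\leq r_z(n)+1$.

By Lemma~\ref{L:minmax}, the pointwise maximum of all infinite open paths from $L_z$ is again such a path. We call it $\gamma_z$. It belongs to $\Gamma$, agrees with the earlier definition when $z\in\Ki$, and satisfies $\gamma_z\leq r_z$. If $\gamma\in\Gamma$ is defined at the integer time $m$, then
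\begin{equation}\label{flow}
\gamma=\gamma_{(\gamma(m),m)}\quad\mbox{on }[m,\infty),
\end{equation}
because any infinite open path from $(\gamma(m),m)$ can be appended to the part of $\gamma$ before time $m$. Hence paths of $\Gamma$ do not cross. Crossing is an open condition on a pair of paths, so paths of $S_\eps\overline\Gamma$ do not cross either.

Let $H$ be the first positive level that is not reached from $o$, so that $H=\infty$ exactly when $o\in\Ki$. By \cite[Sections 3 and 12]{D84}, for $p>p_c$ there are constants $\alpha,c,C>0$ such that
\begin{equation}\label{Durrett}
\frac{r_o(n)}{n}\to\alpha\quad\mbox{a.s.},\qquad\qquad\P(n\leq H<\infty)\leq Ce^{-cn}\quad\mbox{for all }n.
\end{equation}
This $\alpha$ is the one in Theorem~\ref{T:main}.

\subsection{Approximation by a right edge}

\begin{proposition}\label{P:one}{\bf [Invariance principle]}
There is $\sigma>0$ such that $(S_\eps\gamma_o,S_\eps r_o)$ converges in distribution to $(B,B)$, where $B$ is a standard Brownian motion.
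\end{proposition}
{\bf Proof.} Write $r:=r_o$ and $w_n:=(r(n),n)$, and let $\Fi_n$ be generated by the edges below level $n$. Since $w_n$ is $\Fi_n$-measurable, the configuration above level $n$, viewed from $w_n$, is a percolation configuration independent of $\Fi_n$. The same holds at finite stopping times. Following \cite{K89}, call $n\geq0$ a {\em break time} if $w_n\in\Ki$.

We first show that $T$, the first positive break time, has a finite second moment. Put $U_0:=1$, and given $U_k<\infty$, let $U_{k+1}$ be the first later level that is not reached from $w_{U_k}$. These are stopping times. Their increments are independent copies of $H$, up to and including the first infinite one. The last finite $U_k$ is a break time. It equals $1$ plus a geometric number of independent copies of $H$ conditioned to be finite, so $\E[T^2]<\infty$ by (\ref{Durrett}).

Next, for $0\leq m\leq n$,
\begin{equation}\label{reach}
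\mbox{if $w_m$ reaches level $n$, then $w_m\to w_n$.}
\end{equation}
Indeed, take an open path from $w_m$ to level $n$ and an open path from $L_o$ to $w_n$. Their maximum on $[m,n]$ leads from $w_m$ to $w_n$.

Let $T_0<T_1<\cdots$ be the break times, and put $\tau_j:=T_j-T_{j-1}$ and $X_j:=r(T_j)-r(T_{j-1})$. Suppose that $n$ is a break time. By (\ref{reach}), a time $m<n$ is a break time if and only if $w_m\to w_n$, which is an event in $\Fi_n$. Also by (\ref{reach}), after time $n$ the process $r$ is the rightmost point reached from $w_n$. The first fact shows that any event prescribing $w_{T_0},\ldots,w_{T_j}$, with $T_j=n$, has the form $A\cap\{w_n\in\Ki\}$ with $A\in\Fi_n$. Given such an event, the configuration above level $n$ viewed from $w_n$ has law $\P(\,\cdot\,|\,o\in\Ki)$. By the second fact, $(X_{j+1},\tau_{j+1})$ is the value of $(r(T),T)$ in that configuration.

Thus the pairs $(X_j,\tau_j)$, $j\geq1$, are i.i.d., with $|X_1|\leq\tau_1$ and $\E[\tau_1^2]\leq\E[T^2]/\theta<\infty$. The law of large numbers and (\ref{Durrett}) give $\alpha=\E[X_1]/\E[\tau_1]\leq1$. Define $\sigma\geq 0$ by
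$$
\sigma^2:=\E[(X_1-\alpha\tau_1)^2]\,/\,\E[\tau_1].
$$
Since $p<1$, both $(1,1)$ and $(-1,1)$ are possible values of $(X_1,\tau_1)$, so $\sigma>0$.

Now $M_j:=r(T_j)-\alpha T_j$ is a centered random walk with step variance $\sigma^2\E[\tau_1]$, started from an a.s.\ finite value. Let $N(t)$ be the number of $j\geq1$ with $T_j\leq t$. Then $N(t)/t\to1/\E[\tau_1]$ a.s., and Donsker's theorem shows that $(\sqrt\eps\,M_{N(t/\eps)}/\sigma)_{t\geq0}$ converges in distribution to $B$, locally uniformly.

Finally, $\gamma_o(T_j)=r(T_j)$ because $w_{T_j}\in\Ki$. Hence
$$
r(T_j)-\tau_{j+1}\leq\gamma_o(t)\leq r(t)\leq r(T_j)+\tau_{j+1}\qquad\mbox{for }t\in[T_j,T_{j+1}].
$$
On this interval $\gamma_o(t)-\alpha t$ and $r(t)-\alpha t$ are therefore both within $2\tau_{j+1}$ of $M_j$. Since $\E[\tau_1^2]<\infty$, we have $\max_{j\leq n}\tau_j=o(\sqrt n)$ a.s. The interval $[0,T_0]$ contributes an a.s.\ finite error. Both errors vanish under the scaling. \qed

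\section{Convergence to Coalescing Brownian Motions}\label{S:I}

\subsection{Paths with a common starting time}

For an even integer $x$ we abbreviate $L_{(x,0)}$, $r_{(x,0)}$ and $\gamma_{(x,0)}$ to $L_x$, $r_x$ and $\gamma_x$. For a continuous function $f$ on $[0,\infty)$, let
$$
f^\dagger(t):=f(t)\,1_{\{f>0\ {\rm on}\ [0,t]\}},
$$
which is $f$ absorbed at $0$. Let $\omega$ and $\omega'$ be independent percolation configurations. Plain symbols refer to $\omega$, and a prime or a tilde indicates that an object is computed in $\omega'$ or in the configuration $\tilde\omega$ below.

\begin{lemma}\label{L:couple}{\bf [Comparison with an independent copy]}
Let $u<v$ be even integers. One can build from $\omega$ and $\omega'$ a percolation configuration $\tilde\omega$, with the same parameter $p$, such that $\tilde r_x=r_x$ for all $x\leq u$ and, at all integer times $n\geq0$,
\begin{equation}\label{sandwich}
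(\gamma'_v-r_u)^\dagger\ \leq\ \tilde r_v-r_u\ \leq\ (r'_v-r_u)^\dagger.
\end{equation}
\end{lemma}
{\bf Proof.} Let the two edges leaving $(y,n)$ take their states from $\omega'$ if $n\geq0$ and $y>r_u(n)$, and from $\omega$ otherwise. The choice on level $n$ is determined by the edges below that level. Revealing the levels one at a time therefore shows that $\tilde\omega$ has the percolation law. By induction on the length, a path from $L_u$ is open in $\tilde\omega$ if and only if it is open in $\omega$, since in either case its next step starts at or to the left of $r_u$. This gives $\tilde r_x=r_x$ for $x\leq u$, and in particular $\tilde r_v\geq r_u$.

For the lower bound at time $n$, we may assume that $\gamma'_v>r_u$ on $[0,n]$. Up to time $n$, the path $\gamma'_v$ then uses only edges taken from $\omega'$. It is thus open in $\tilde\omega$, and $\tilde r_v(n)\geq\gamma'_v(n)$.

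For the upper bound, we may assume that $\tilde r_v(n)>r_u(n)$. Let $\pi$ be an $\tilde\omega$-open path from $L_v$ to $(\tilde r_v(n),n)$. Suppose that $\pi(j)\leq r_u(j)$ for some $j\leq n$, and let $\lambda$ be an $\tilde\omega$-open path from $L_u$ to $(r_u(j),j)$. Following $\pi\wedge\lambda$ up to time $j$ and $\pi$ afterwards gives $\tilde r_u(n)\geq\pi(n)>r_u(n)$, a contradiction. So $\pi>r_u$ on $[0,n]$, and $\pi$ is open in $\omega'$. Hence $r'_v\geq\pi>r_u$ on $[0,n]$, which gives the bound. \qed

\begin{proposition}\label{P:same}{\bf [Convergence from a common starting time]}
Let $x_1<\cdots<x_k$, and let $u_i^\eps$ be even integers with $\sqrt\eps\,u_i^\eps/\sigma\to x_i$. Then $(S_\eps r_{u_i^\eps})_{i\leq k}$ converges in distribution to coalescing Brownian motions $(B_i)_{i\leq k}$ started from the points $(x_i,0)$.
\end{proposition}
{\bf Proof.} The case $k=1$ is Proposition~\ref{P:one}. For the induction step, apply Lemma~\ref{L:couple} with $u=u_{k-1}^\eps$ and $v=u_k^\eps$. The vector $(r_{u_1^\eps},\ldots,r_{u_{k-1}^\eps},\tilde r_v)$ has the law we wish to study. By the induction hypothesis, Proposition~\ref{P:one} and independence,
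$$
S_\eps\big(r_{u_1^\eps},\ldots,r_{u_{k-1}^\eps},\gamma'_v,r'_v\big)\Longrightarrow(B_1,\ldots,B_{k-1},B',B'),
$$
where $B'$ is a Brownian motion from $x_k$ independent of the others.

The map $f\mapsto f^\dagger$ is continuous, for locally uniform convergence, at every $f$ that starts positive and takes negative values arbitrarily soon after its first zero. Almost surely $B'-B_{k-1}$ is such a function. So both rescaled bounds in (\ref{sandwich}) converge, jointly with the vector above, to $(B'-B_{k-1})^\dagger$. Linear interpolation on a mesh of size $\eps$ does not affect a continuous limit. Therefore $S_\eps\tilde r_v$ converges, jointly with the first $k-1$ paths, to
$$
B_k:=B_{k-1}+(B'-B_{k-1})^\dagger.
$$
This process follows $B'$ until it meets $B_{k-1}$, the rightmost of the previous paths, and follows $B_{k-1}$ from then on. That is the usual inductive construction of coalescing Brownian motions. \qed

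The upper bound in (\ref{sandwich}) also controls exact coalescence on the lattice.

\begin{corollary}\label{C:apart}{\bf [Probability of staying apart]}
Let $v_\eps$ be even integers with $\sqrt\eps\,v_\eps/\sigma\to\delta>0$, and let $n_\eps$ be integers with $\eps n_\eps\to t>0$. Then
$$
\limsup_{\eps\downarrow0}\P\big(r_0(n_\eps)<r_{v_\eps}(n_\eps)\big)\leq\frac{\delta}{\sqrt{\pi t}}.
$$
\end{corollary}
{\bf Proof.} By (\ref{sandwich}), the probability is at most $\P(r'_{v_\eps}>r_0\mbox{ on }[0,n_\eps])$. Fix $0<t'<t$. By Proposition~\ref{P:one}, the portmanteau theorem and the reflection principle, the upper limit is at most
$$
\P\big(\delta+\sqrt2B\geq0\mbox{ on }[0,t']\big)=\P\big(\sqrt2\,|B(t')|\leq\delta\big)\leq\frac{\delta}{\sqrt{\pi t'}}.
$$
Let $t'\uparrow t$. \qed

\subsection{Paths with arbitrary starting times}

For each $z=(x,s)\in\R^2$, choose a vertex $z^\eps$ on level $\lfloor s/\eps\rfloor$ with $S_\eps z^\eps\to z$. The next proposition is condition (I).

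\begin{proposition}\label{P:I}{\bf [Convergence of finitely many paths]}
For all $z_1,\ldots,z_k\in\R^2$, the vector $(S_\eps\gamma_{z_i^\eps})_{i\leq k}$ converges in distribution to coalescing Brownian motions from $z_1,\ldots,z_k$.
\end{proposition}
{\bf Proof.} Let $Q$ consist of $\Q$ and the coordinates of the $z_i$. By Proposition~\ref{P:one} and translation invariance, the family $(S_\eps\gamma_{z^\eps})_{z\in Q^2}$ is tight in the product topology. Any subsequential limit $(\pi_z)_{z\in Q^2}$ is also the limit of $(S_\eps r_{z^\eps})_{z\in Q^2}$ along the same subsequence. Fix $s\in Q$, and let $\Gi_s$ be generated by all the $\pi_z$ up to time $s$. Then:
\begin{itemize}
\item[(a)] the paths $\pi_z$ do not cross;
\item[(b)] the paths $(\pi_{(q,s)})_{q\in Q}$ are coalescing Brownian motions;
\item[(c)] the family in (b) is independent of $\Gi_s$.
\end{itemize}
Property (a) is inherited from $\Gamma$, and (b) is Proposition~\ref{P:same}. For (c), note that the right edges $r_{(q,s)^\eps}$ depend only on edges above level $\lfloor s/\eps\rfloor$. For $t<s$ and small $\eps$, the values $(S_\eps r_{z^\eps})(t)$ depend only on edges below that level. Independence passes to the limit, and continuity of the paths covers $t=s$.

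Let $J$ be the set of $i$ such that $z_i$ has time coordinate at most $s$. For $i\in J$ and an integer $m\geq1$, define the $\Gi_s$-measurable rationals
$$
q_i^\pm:=\big(\lfloor m\,\pi_{z_i}(s)\rfloor\pm1\big)/m.
$$
Since $q_i^-<\pi_{z_i}(s)<q_i^+$, property (a) gives
$$
\pi_{(q_i^-,s)}\leq\pi_{z_i}\leq\pi_{(q_i^+,s)}\qquad\mbox{on }[s,\infty).
$$
By (b) and (c), conditionally on $\Gi_s$ the bounding paths are coalescing Brownian motions. The gap between the two bounds is then a nonnegative martingale started at $2/m$, so its supremum tends to $0$ in probability as $m\to\infty$. Recall that the law of coalescing Brownian motions is continuous in the starting points. It follows that, conditionally on $\Gi_s$, the paths $(\pi_{z_i})_{i\in J}$ continue after time $s$ as coalescing Brownian motions from $(\pi_{z_i}(s))_{i\in J}$.

Applying this with $s$ equal to each of the starting times of $z_1,\ldots,z_k$, in increasing order, identifies $(\pi_{z_i})_{i\leq k}$ as coalescing Brownian motions. \qed

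\section{Verification of (E)}\label{S:E}

A rotation by $180^\circ$ that preserves $\Zev$, followed by a reversal of all edges, preserves the law of the configuration. The edges above and below a level are independent, so a given vertex lies on a doubly infinite open path with probability $\theta^2>0$. Let $\beta(\ell)$ be the probability that no vertex in $(0,\ell]\times\{0\}$ lies on such a path. By ergodicity, $\beta(\ell)\to0$ as $\ell\to\infty$.

\begin{lemma}\label{L:dual}{\bf [Duality bound]}
Let $m<n$ be integers, and let $a\leq b<c$ be integers of the same parity as $n$. The probability that some $\gamma\in\Gamma$ with $\sigma_\gamma\leq m$ satisfies $a\leq\gamma(n)\leq b$ is at most
$$
\P\big(r_0(n-m)<r_{c-a}(n-m)\big)+\beta(c-b).
$$
\end{lemma}
{\bf Proof.} For $y\in\{a,c\}$, consider the backward edge
$$
\hat r_y:=\min\big\{x:(x,m)\to[y,\infty)\times\{n\}\big\}.
$$
The rotation $(x,i)\mapsto(c-x,n-i)$ sends the vertices of $[y,\infty)\times\{n\}$ to $L_{c-y}$, and level $m$ to level $n-m$. Hence $(c-\hat r_c,\,c-\hat r_a)$ has the law of $(r_0(n-m),\,r_{c-a}(n-m))$. The first term in the bound is thus $\P(\hat r_a<\hat r_c)$.

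Outside an event of probability $\beta(c-b)$, there is a doubly infinite open path $\lambda$ with $b<\lambda(n)\leq c$. Suppose that $\lambda$ exists and that $\gamma$ is as in the statement. It suffices to show that
$$
\hat r_a\leq\gamma(m)<\hat r_c.
$$
The first inequality is witnessed by $\gamma$ itself. If the second failed, there would be an open path $\pi$ on $[m,n]$ with $\pi(m)\leq\gamma(m)$ and $\pi(n)\geq c$. Then $\pi\wedge\lambda$ would lead from $L_{(\gamma(m),m)}$ to the percolation point $(\lambda(n),n)$. By (\ref{flow}) this forces $\gamma(n)\geq\lambda(n)>b$, a contradiction. \qed

\noindent
{\bf Proof of Theorem~\ref{T:main}.} The paths of $S_\eps\overline\Gamma$ do not cross, and (I) holds by Proposition~\ref{P:I}. By Theorem~\ref{T:crit}, it remains to check (E) for a weak limit $\Xc$ of $S_\eps\overline\Gamma$ along a sequence $\eps\downarrow0$.

Fix $s<s'<t$ and $a<b$, and write $\xi:=\xi_\Xc(s,t)$. The set
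$$
O:=\{\pi\in\Pi:\sigma_\pi<s',\ a<\pi(t)<b\}
$$
is open in $\Pi$. So $\{K:K\cap O\neq\emptyset\}$ is open in $\Hi$, and $S_\eps\overline\Gamma$ meets $O$ only if $S_\eps\Gamma$ does. In that case some $\gamma\in\Gamma$ starts no later than $m:=\lfloor s'/\eps\rfloor$ and, at time $n:=\lfloor t/\eps\rfloor$, lies in a deterministic interval $[a_\eps,b_\eps]$. We may take $a_\eps$ and $b_\eps$ to be integers of the parity of $n$, with $\sqrt\eps\,(b_\eps-a_\eps)/\sigma\to b-a$.

Apply Lemma~\ref{L:dual} to this interval with $c:=b_\eps+2\lceil\eps^{-1/4}\rceil$. The term $\beta(c-b_\eps)$ tends to $0$, and the other term is bounded by Corollary~\ref{C:apart}. The portmanteau theorem gives
$$
\P\big(\xi\cap(a,b)\neq\emptyset\big)\leq\P(\Xc\cap O\neq\emptyset)\leq\liminf_\eps\P(S_\eps\Gamma\cap O\neq\emptyset)\leq\frac{b-a}{\sqrt{\pi(t-s')}}.
$$
Let $s'\downarrow s$. Every bounded interval $I$ is contained in open intervals of length arbitrarily close to its own length $|I|$, so
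$$
\P(\xi\cap I\neq\emptyset)\leq\frac{|I|}{\sqrt{\pi(t-s)}}.
$$

Now partition $(a,b)$ into $2^j$ intervals of equal length, each partition refining the previous one. The expected number of these intervals that meet $\xi$ is at most $(b-a)/\sqrt{\pi(t-s)}$. As $j\to\infty$, that number increases to $|\xi\cap(a,b)|$, and monotone convergence yields (E). \qed

\begin{thebibliography}{FINR04}

\bibitem[A79]{A79}
R.~Arratia. {\em Coalescing Brownian motions on the line}. Ph.D.\ thesis, University of Wisconsin, Madison, 1979.

\bibitem[D84]{D84}
R.~Durrett. Oriented percolation in two dimensions. {\em Ann.\ Probab.} 12, 999--1040, 1984.

\bibitem[FINR04]{FINR04}
L.R.G.~Fontes, M.~Isopi, C.M.~Newman and K.~Ravishankar. The Brownian web: characterization and convergence. {\em Ann.\ Probab.} 32, 2857--2883, 2004.

\bibitem[K89]{K89}
T.~Kuczek. The central limit theorem for the right edge of supercritical oriented percolation. {\em Ann.\ Probab.} 17, 1322--1332, 1989.

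\bibitem[NRS05]{NRS05}
C.M.~Newman, K.~Ravishankar and R.~Sun. Convergence of coalescing nonsimple random walks to the Brownian web. {\em Electron.\ J.\ Probab.} 10, 21--60, 2005.

\bibitem[SS12]{SS12}
A.~Sarkar and R.~Sun. Brownian web and oriented percolation: density bounds. {\em RIMS K\^oky\^uroku} 1805, 2012. arXiv:1111.2449.

\bibitem[SS13]{SS13}
A.~Sarkar and R.~Sun. Brownian web in the scaling limit of supercritical oriented percolation in dimension $1+1$. {\em Electron.\ J.\ Probab.} 18, 1--23, 2013. arXiv:1108.1258.

\bibitem[ScS18]{ScS18}
E.~Schertzer and R.~Sun. Perturbations of supercritical oriented percolation and sticky Brownian webs. arXiv:1811.01849, 2018.

\bibitem[SSS17]{SSS17}
E.~Schertzer, R.~Sun and J.M.~Swart. The Brownian web, the Brownian net, and their universality. In {\em Advances in Disordered Systems, Random Processes and Some Applications}, Cambridge University Press, 2017. arXiv:1506.00724.

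\bibitem[TW98]{TW98}
B.~T\'oth and W.~Werner. The true self-repelling motion. {\em Probab.\ Theory Related Fields} 111, 375--452, 1998.

\bibitem[WZ08]{WZ08}
X.-Y.~Wu and Y.~Zhang. A geometrical structure for an infinite oriented cluster and its uniqueness. {\em Ann.\ Probab.} 36, 862--875, 2008.

\end{thebibliography}

\end{document}
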